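\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large \bf Factorial Growth of Quasiclassical Euclidean Gravity in General Minisuperspace Models}
\vspace{1cm}

Claude. Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We prove that the perturbation series of the gravitational path integral grows factorially in minisuperspace models that need not be solvable. The models may contain any finite number of anisotropies, inhomogeneous modes and scalar fields, with analytic interactions and a general operator ordering. One nondegeneracy condition is required, and the existence of a de Sitter point guarantees it. The growth is factorial for almost every boundary configuration, and we give an explicit lower bound at each order. Near the turning surface we obtain the exact large order behavior, with its prefactor and all corrections in the inverse order. The prefactor is evaluated for the Mixmaster universe and for an inflaton. On the Euclidean side of this surface the series is not Borel summable. For the no-boundary wave function we also derive a factorial sum rule that is independent of the mode cutoff and of the counterterms.
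\end{abstract}
\end{titlepage}

\section{Introduction}

Euclidean quantum gravity is based on the action and path integral
\begin{equation}
\hat I=-\frac{1}{16\pi G}\int (R-2\Lambda)\sqrt{g}\,d^4x,\qquad Z=\int D[g]\,e^{-\hat I}.
\end{equation}
For $\Lambda>0$ the four-sphere is a solution with $|\hat I|=3\pi/G\Lambda$. Fugleberg and Zhitnitsky \cite{FZ} used this value in Lipatov's argument \cite{Lipatov}. They concluded that the $K$-th term of the perturbation series behaves as
\begin{equation}\label{FZ}
K!\left(\frac{G\Lambda}{3\pi}\right)^K
\end{equation}
in an isotropic model and in a conformally flat model. Their argument is heuristic and leaves the prefactor open. In the second model it also assumes that the large order limit commutes with the removal of the cutoff.

Later progress has relied on exact solutions. The isotropic model reduces to one integral over the lapse \cite{HL,FLT}. Honda, Matsui, Okabayashi and Terada \cite{HMOT} found the series and its Borel transform in closed form for the amplitude between two equal three-spheres. The analysis has been extended numerically to other boundary data and to three dimensions \cite{HMNOT}, and analytically \cite{HKY} to the solvable scalar model of \cite{GHM}. In all these resummations the path integral at fixed lapse is Gaussian. We know of no corresponding result for the triaxial Bianchi IX model or for a general scalar potential.

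The {\bf main goal} of this paper is to prove factorial growth, and to find its exact form, without solving the model. Section 2 establishes the growth for almost all boundary data and turns the rate in (\ref{FZ}) into a sharp lower bound. Section 3 gives the exact large order formula near the turning surface. Section 4 gives a bound that holds uniformly in the cutoff.

Several ideas come from earlier work. The relation between late terms and neighboring saddles is due to Dingle \cite{Dingle} and to Balian and Bloch \cite{BB}. Howls \cite{Howls} developed it for endpoints of ordinary integrals. For one-dimensional Schr\"odinger equations see \cite{Shvedov,Nikolaev}. The Airy form at a turning point is classical \cite{CFU}. Factorial upper bounds for transport equations are standard \cite{Sjostrand} and are known for heat kernels \cite{Harge,LLT}. Polynomial dependence on a parameter was used to prove generic divergence of normal forms by P\'erez-Marco \cite{PM}.

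\section{A General Minisuperspace Model}

Consider the metrics
\begin{equation}
ds^2=\frac{3}{\Lambda}\left(\frac{dt^2}{q(t)}+q(t)\,\gamma(y(t))\right),\qquad 0\le t\le N,
\end{equation}
where $\gamma$ is a metric on $S^3$ with the volume element of the unit sphere. The variables $y^1,\dots,y^{n-1}$ are the amplitudes of finitely many modes of $\gamma$ and of minimally coupled scalar fields. With the boundary term included, the action is
\begin{equation}\label{action}
\hat I=-\frac1g\int_0^N dt\left[\tfrac14\dot q^2-q^2h_{ij}(y)\dot y^i\dot y^j+w(y)-q\,v(y)\right],\qquad g=\frac{4G\Lambda}{9\pi}.
\end{equation}
The function $w$ contains the spatial curvature and the gradient energy, while $v$ contains $\Lambda$ and the scalar potential. By a {\it model} we mean any action (\ref{action}) with $h,w,v$ real analytic on a connected domain and $h$ nondegenerate. A {\it de Sitter point} is a value of $y$ at which $w=v=1$ and $dw=dv=0$.

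Put $x=(q,y)$, $U=w-qv$ and $f_{AB}dx^Adx^B=dq^2-4q^2h_{ij}dy^idy^j$. The bracket in (\ref{action}) is then $\frac14f_{AB}\dot x^A\dot x^B+U$. As in \cite{FZ} we use the branch of positive action. The other branch is obtained by $g\to-g$. The amplitude for the universe to return to the configuration $x$ is
\begin{equation}\label{Z}
Z(x)=\int_0^\infty dN\,{\cal K}(N,x,x),\qquad g\,\partial_N{\cal K}=(g^2L-U){\cal K},
\end{equation}
where ${\cal K}(N,x,x')$ is the path integral at fixed lapse and
\begin{equation}
L=q^{-2}\left[(q\partial_q)^2-\tfrac14h^{ij}\partial_i\partial_j+b^0q\partial_q+b^i\partial_i+b\right].
\end{equation}
The real analytic functions $b^0,b^i,b$ of $y$ specify the ordering and are arbitrary. The model of \cite{HMOT} has $n=1$, $w=v=1$ and $L=\partial_q^2$. The closed universe of \cite{FZ} corresponds to its limit $q\to0$.

We expand (\ref{Z}) about $N=0$, the geometry of zero action. This defines a formal series that does not depend on the choice of contours elsewhere. Up to a constant phase,
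\begin{equation}
{\cal K}=(4\pi gN)^{-n/2}e^{-\Phi/g}\sum_{j\ge0}g^jA_j ,
\end{equation}
where $\Phi$ is the integral of the bracket in (\ref{action}) along the short classical path from $x'$ to $x$. With $L_0=L-b/q^2$ and $A_{-1}=0$,
\begin{align}
&\partial_N\Phi+f^{AB}\partial_A\Phi\,\partial_B\Phi=U,\label{HJ}\\
&\left(\partial_N+2f^{AB}\partial_A\Phi\,\partial_B+L_0\Phi-\frac{n}{2N}\right)A_j=LA_{j-1}.\label{transport}
\end{align}

To solve (\ref{transport}), label the paths leaving $x'$ by $\eta=N\dot x(0)$. In the time $t/N$ their equation of motion contains only $N^2$. Hence $x$ and $N\Phi$ are holomorphic in $(N^2,\eta)$ near the origin. There $\partial x/\partial\eta=1$, so $(N,\eta)$ can be used as coordinates. The derivative along a path is $N^{-1}(N\partial_N+\eta\cdot\partial_\eta)$. The function $M=NL_0\Phi-n/2$ is holomorphic and vanishes at the origin. The unique holomorphic solution with $A_0(0,0)=1$ is therefore $A_j=A_0F_j$, where $F_0=1$ and
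\begin{equation}\label{F}
A_0=\exp\left(-\int_0^1M(sN,s\eta)\frac{ds}{s}\right),\qquad F_j=N\int_0^1(DF_{j-1})(sN,s\eta)\,ds .
\end{equation}
Here $D=A_0^{-1}LA_0$ is a second order operator in $\eta$ whose coefficients are holomorphic in $(N^2,\eta)$. Thus $A_j$ is $N^j$ times an even function of $N$.

Choose $\delta$ so that these coefficients are bounded for $|N|\le\delta$ and $|\eta^A|\le2\delta$. Fix $j\geq1$ and consider the polydiscs $|\eta^A|\le(2-i/j)\delta$, for $i=0,\dots,j$. By Cauchy's estimate, applying $D$ and passing to the next polydisc costs a factor $Cj^2$. Induction in (\ref{F}) gives $|F_i|\le(Cj^2|N|)^i/i!$ on the $i$-th polydisc. Taking $i=j$ and enlarging $C$,
\begin{equation}\label{gevrey}
|A_j|\le C\,(C|N|)^j\,j!\,.
\end{equation}
The constants are locally uniform in $x'$.

From now on $x'=x$ and $U=U(x)\neq0$. The closed path is $x^A+t(t-N)f^{AB}\partial_BU+O(N^4)$, so $\Phi$ is odd in $N$ and
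\begin{equation}\label{Phi}
\Phi=NU-\frac{\kappa}{12}N^3+O(N^5),\qquad \kappa=f^{AB}\partial_AU\,\partial_BU .
\end{equation}
Write
\begin{equation}
e^{-(\Phi-NU)/g}\sum_jg^jA_j=\sum_{K,p}c_{Kp}\,N^pg^{K-p}.
\end{equation}
A factor $N^{2i+1}/g$ from the exponent, with $i\ge1$, contributes $(K,p)=(2i,2i+1)$. A term $g^jN^{j+2i}$ from the sum contributes $(2j+2i,\,j+2i)$. It follows that $K$ is even and $K/2\le p\le3K/2$. The upper limit is reached only by powers of $\kappa N^3/12g$, so
\begin{equation}\label{top}
c_{K,3K/2}=\frac{(\kappa/12)^{K/2}}{(K/2)!}.
\end{equation}
Integrating term by term, with $\nu=1-n/2$, gives the perturbation series
\begin{equation}\label{series}
Z=(4\pi)^{-n/2}g^{1-n}U^{-\nu}\sum_KZ_Kg^K,\qquad Z_K=\sum_p\Gamma(p+\nu)\,c_{Kp}\,U^{-p}.
\end{equation}
For $U<0$ the same formula defines it. The finitely many terms with $K<n$ may contain the short distance singularity of a Green function at coincident points. We only consider even $K\ge n$, for which $Z_K$ is finite.

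A second expression for $Z_K$ will be needed. With $\varphi(N)=\Phi/NU$,
\begin{equation}\label{contour}
Z_K=\sum_{j=0}^{K/2}\Gamma(K-j+\nu)\oint\frac{dN}{2\pi iN}\,\frac{A_j\,\varphi^{-\nu}}{\Phi^{K-j}}
\end{equation}
on a small circle about $N=0$. To verify this, put $a=K-j+\nu$ and insert
\[
\Gamma(a)\,\varphi^{-a}=\sum_{k\ge0}\frac{\Gamma(a+k)}{k!}\left(\frac{NU-\Phi}{NU}\right)^k .
\]
The residues reproduce (\ref{series}) with $p=K-j+k$. Terms with $j>K/2$ have no residue because $A_j=O(N^j)$. Equations (\ref{gevrey}) and (\ref{contour}) give the upper bound
\begin{equation}\label{upper}
|Z_K(x)|\le C(x)^KK!\,.
\end{equation}

A lower bound requires control of cancellations. We obtain it from the dependence on $q$. Replace $U$ by $\alpha w-\beta qv$. By (\ref{HJ}) and (\ref{transport}), the quantities $\Phi/g$ and $g^jA_j$ are invariant under both scalings
\[
(N,g,\alpha,\beta)\to(N/s,\,sg,\,s^2\alpha,\,s^2\beta),\qquad (N,g,q,\beta)\to(sN,\,sg,\,sq,\,\beta/s).
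\]
The coefficient $c_{Kp}$ is entire in $(\alpha,\beta)$. By the first scaling it is homogeneous of degree $p-K/2$, so it is a polynomial in them. By the second, $q^Kc_{Kp}$ depends on $q$ only through $\beta q$. Setting $\alpha=\beta=1$, we find that $q^KU^{3K/2}Z_K$ is a polynomial in $q$ of degree at most $K$.

This polynomial can be evaluated at the turning point $q_0=w/v$, where $U=0$. At that point $\kappa$ equals
\begin{equation}
\kappa_0=v^2\left(1-\frac{h^{ij}\partial_iq_0\,\partial_jq_0}{4q_0^2}\right).
\end{equation}
Call $y$ {\it regular} if $vw\kappa_0\ne0$. A de Sitter point is regular. By analyticity, if one $y$ is regular then almost every $y$ is. For regular $y$ and $\rho=q/q_0$, equation (\ref{top}) gives
\begin{equation}\label{rational}
Z_K=\frac{\lambda_K\,P_K(\rho)}{\rho^K(1-\rho)^{3K/2}},\qquad \deg P_K\le K,\qquad P_K(1)=1,
\end{equation}
where $P_K$ is real and
\begin{align}
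\lambda_K&=\frac{\Gamma(3K/2+\nu)}{(K/2)!}\left(\frac{\kappa_0}{12w^3}\right)^{K/2}\nonumber\\
&=\frac{1+O(1/K)}{\sqrt\pi}\left(\frac23\right)^{\frac{n-1}2}\Gamma\!\left(K-\frac{n-1}{2}\right)\left(\frac{9\kappa_0}{16w^3}\right)^{K/2}.\label{lambda}
\end{align}

We now use the Remez inequality \cite{Remez}: if a real polynomial of degree at most $K$ is bounded by $1$ on a fraction $\epsilon$ of an interval, it is bounded by $(4/\epsilon)^K$ on the whole interval. In any interval containing $\rho=1$, the set where $|P_K|<(\epsilon/4)^K$ therefore occupies a fraction at most $\epsilon$. On $(0,1)$ we also have $\rho(1-\rho)^{3/2}\le1/4$, which gives (i) below.

The points that lie in this exceptional set for all large $K$ again occupy a fraction at most $\epsilon$. Letting $\epsilon\to0$ on arbitrarily long intervals, and using (\ref{upper}), gives (ii). Finally, $\ln|P_K|$ is subharmonic and $\ln|\rho|$ is harmonic for $|1-\rho|<1$, which gives (iii).

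\medskip\noindent{\bf Result 1.} {\it In any model, with any ordering, let $y$ be regular and let $K\ge n$ be even.

(i) For each $K$ and $0<\epsilon<1$, the inequality $|Z_K|\ge\epsilon^K|\lambda_K|$ holds for all $q/q_0\in(0,1)$ outside a set of length at most $\epsilon$.

(ii) For almost every $q>0$,
\[
0<\limsup_{K\to\infty}\,|Z_K/K!|^{1/K}<\infty .
\]

(iii) For each $K$ and $0<r<1$, the geometric mean of $|Z_K|$ on the circle $|1-q/q_0|=r$ is at least $|\lambda_K|\,r^{-3K/2}$.}
\medskip

At a de Sitter point the last factor in (\ref{lambda}), multiplied by $g^K$, is $(G\Lambda/3\pi)^K$. Letting $r\to1$ in (iii), we recover the rate (\ref{FZ}) as a lower bound for every model with such a point. The bound is attained in the model of \cite{HMOT}, where $P_K=\rho^K$.

Regularity cannot be dropped. For one homogeneous scalar we have $w=h=1$, $y=\sqrt{4\pi G/3}\,\phi$ and $v=1+8\pi GV/\Lambda$. Then $\kappa_0=v^2-v'^2/4$, so Result 1 covers every analytic potential except $v\propto e^{\pm2y}$. In the exceptional case $U$ is linear in one of the flat null coordinates $qe^{\pm2y}$. If $L$ is the Laplacian of $f$, then $\Phi=NU$, $A_0=1$ and all other $A_j$ vanish, so the series terminates.

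\section{The Bounce in the Mixmaster and Inflaton Models}

Near the turning surface the integrals (\ref{contour}) can be evaluated at large $K$. Fix a real point $x_0$ with $U(x_0)=0$ and $\kappa(x_0)\ne0$. Let $x$ be a nearby real point with $U\ne0$. By (\ref{Phi}) and the implicit function theorem, $\Phi$ has two critical points $\pm N_*$ with
\begin{equation}
N_*^2=\frac{4U}{\kappa}\,(1+O(U)),\qquad \Phi_*\equiv\Phi(N_*)=\frac23N_*U\,(1+O(U)).
\end{equation}
By (\ref{HJ}), the condition $\partial_N\Phi=0$ is the Hamiltonian constraint. Time reversal and local uniqueness show that every short closed path retraces itself. At $N=N_*$ the path is therefore a bounce: it runs from $x$ to the surface $U=0$ and returns. The two signs of $N_*$ give opposite actions $\pm\Phi_*/g$.

For $N=N_*\zeta$ and $|\zeta|\le2$,
\[
\Phi/\Phi_*=\tfrac32\zeta-\tfrac12\zeta^3+O(U),\qquad \varphi=1-\tfrac13\zeta^2+O(U).
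\]
The second formula lets us take the contour in (\ref{contour}) to be $\zeta=e^{i\theta}$. The error in the first has double zeros at $\zeta=\pm1$, so on this contour it is $O(U\sin^2\theta)$. Since $|\frac32-\frac12\zeta^2|^2=1+3\sin^2\theta$, we have for small $U$
\begin{equation}\label{circle}
|\Phi/\Phi_*|\ge1+\tfrac12\sin^2\theta .
\end{equation}

We first bound the high loop terms in (\ref{contour}). By (\ref{gevrey}) and (\ref{circle}), the $j$-th term is at most a constant times
\[
|\Phi_*|^{-K}\,\Gamma(K-j+\nu)\,j!\,\varepsilon^j,\qquad \varepsilon=C|N_*\Phi_*|=O(U^2).
\]
For $j\le K/2$ and $K\ge2n$, the ratio of consecutive bounds is at most $2\varepsilon$. Shrink the neighborhood of $x_0$ so that $\varepsilon\le1/4$. For any fixed $R$, the terms with $j>R$ then sum to $O(|\Phi_*|^{-K}\Gamma(K-R-1+\nu))$.

The remaining terms are finite in number, and (\ref{circle}) allows Laplace's method for each. The integrand is even, so the points $\zeta=\pm1$ contribute equally. Near $\zeta=1$ define $s$ by $\Phi=\Phi_*(1+s^2)$, with $s\approx\theta\sqrt{\sigma/2}$, where
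\[
\sigma=-N_*^2\,\Phi''(N_*)/\Phi_*=3+O(U),\qquad \varphi_*=\varphi(N_*)=\tfrac23+O(U).
\]
Expand
\begin{equation}\label{aji}
\frac{dN}{\pi iN}\left(\frac{N}{N_*\varphi_*}\right)^{\nu}\Phi_*^j\,A_j=\sum_{m\ge0}a_{jm}\,s^m\,ds .
\end{equation}
The $j$-th term of (\ref{contour}) is $\Phi_*^{-K}\Gamma(a)$ times the integral of (\ref{aji}) against $(1+s^2)^{-a}$, again with $a=K-j+\nu$. Odd powers of $s$ drop out, and
\[
\Gamma(a)\int_{-\infty}^\infty \frac{s^{2m}\,ds}{(1+s^2)^{a}}=\Gamma(m+\tfrac12)\,\Gamma(a-m-\tfrac12).
\]
The coefficient of $\Phi_*^{-K}\,\Gamma(K-k+\nu-\frac12)$ in $Z_K$ is therefore
\begin{equation}\label{W}
W_k=\sum_{j+m=k}a_{j,2m}\,\Gamma(m+\tfrac12).
\end{equation}
Integrating (\ref{aji}) against $e^{-\Phi_*s^2/g}$ instead shows that the same numbers form the loop expansion about the bounce:
\begin{equation}\label{bounce}
\int_{N_*}\frac{dN}{\pi iN}\left(\frac{NU}{g}\right)^{\nu}e^{-\Phi/g}\sum_jg^jA_j\ \sim\ e^{-\Phi_*/g}\sum_kW_k\left(\frac{g}{\Phi_*}\right)^{k+\frac{n-1}2}.
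\end{equation}

To find $W_0$ we need $A_0$. Let $J=\det(\partial x/\partial\eta)$ and write $L_0=f^{AB}\partial_A\partial_B+\ell^A\partial_A$. Along a path $\dot x^A=2f^{AB}\partial_B\Phi$, and Liouville's formula reads $\frac{d}{dN}\ln(N^nJ)=\partial_A(2f^{AB}\partial_B\Phi)$. Comparison with (\ref{transport}) gives
\[
A_0=J^{-1/2}\exp\left[\frac12\int(\partial_Af^{AB}-\ell^B)f_{BC}\,dx^C\right].
\]
The line integral vanishes on a path that retraces itself. Thus $A_0=J^{-1/2}$ on the bounce, whatever the ordering.

\medskip\noindent{\bf Result 2.} {\it Let $U(x_0)=0$ and $\kappa(x_0)\ne0$. There is a neighborhood of $x_0$ such that, for every $x$ in it with $U\neq0$ and every $R\ge1$, as $K\to\infty$ through even values,
\begin{equation}\label{exact}
Z_K=\Phi_*^{-K}\left[\sum_{k=0}^{R-1}W_k\,\Gamma\!\left(K-k-\frac{n-1}2\right)+O\!\left(\Gamma\!\left(K-R-\frac{n-1}2\right)\right)\right].
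\end{equation}
The $W_k$ are the loop coefficients (\ref{bounce}) of the bounce, and
\begin{equation}
W_0=\left(\frac{2}{\pi\sigma J(N_*)}\right)^{1/2}\varphi_*^{\,n/2-1}>0 .
\end{equation}}

The derivation did not use the special form of $f$ and $U$ in (\ref{action}). It applies to any analytic metric, potential and ordering, and hence in any spacetime dimension.

By (\ref{exact}) and Pringsheim's theorem, the Borel transform $\sum Z_Kt^K/K!$ has radius of convergence $|\Phi_*|$ and is singular at $t=\pm\Phi_*$. On the Euclidean side, $U\kappa>0$, these points are real. The series is then not Borel summable for either sign of $g$. On the Lorentzian side they are imaginary, and the nonzero terms eventually alternate in sign.

The prefactor is explicit at a de Sitter point $y=0$. The closed path stays at $y=0$, and $\Phi=N(1-q)-N^3/12$ exactly. With $z=\sqrt{1-q}$,
\[
N_*=2z,\qquad \Phi_*=\tfrac43z^3,\qquad \sigma=3,\qquad \varphi_*=\tfrac23 .
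\]
The bounce is the band $-z\le\xi\le z$ of the four-sphere $q(\xi)=1-\xi^2$, where $\xi=t-z$. In a basis of harmonics on $S^3$ the linearized equations decouple:
\begin{equation}\label{mode}
\frac{d}{d\xi}\left[(1-\xi^2)^2\frac{du_i}{d\xi}\right]=\left[l_i(l_i+2)+m_i^2(1-\xi^2)\right]u_i .
\end{equation}
Masses are measured in units of $\sqrt{\Lambda/3}$. Gravitons have $l_i\ge2$ and $m_i=0$.

Let $e_i$ and $o_i$ be the even and odd solutions with $e_i(0)=o_i'(0)=1$. Their Wronskian is $(1-\xi^2)^{-2}$. The solution that vanishes at $\xi=-z$ with unit slope is therefore $q^2[e_i(z)o_i(\xi)+o_i(z)e_i(\xi)]$. Its value at $\xi=z$, divided by $N_*$, is the contribution of the mode to $J$. The variable $q$ contributes $1$. For $q$ near $1$, Result 2 becomes
\begin{align}
Z_Kg^K={}&\frac{1+O(1/K)}{\sqrt\pi}\prod_{i=1}^{n-1}\left[\frac{2z}{3q^2\,e_i(z)\,o_i(z)}\right]^{1/2}\nonumber\\
&\times\Gamma\!\left(K-\frac{n-1}2\right)\left(\frac{G\Lambda}{3\pi z^3}\right)^K .\label{dS}
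\end{align}
Interactions among the modes enter only in the $1/K$ corrections and in the range of validity.

The triaxial Mixmaster universe has $n=3$ and $h_{ij}=\delta_{ij}$ in Misner's variables $\beta_\pm$. Its potentials are $v=1$ and $w=\frac13\sum_{a=1}^3(2e^{-2\beta_a}-e^{4\beta_a})$, with $\sum_a\beta_a=0$. Both modes have $l=2$ and $m=0$, and
\[
e=\frac{1+2\xi^2-\xi^4/3}{(1-\xi^2)^2},\qquad o=\frac{\xi}{(1-\xi^2)^2}.
\]
For a round boundary with $q$ near $1$, the full nonlinear model therefore has
\begin{equation}
Z_Kg^K=\frac{2}{\sqrt\pi}\,\frac{q^2}{8-4q-q^2}\,(K-2)!\left[\frac{G\Lambda}{3\pi(1-q)^{3/2}}\right]^K\bigl(1+O(1/K)\bigr).
\end{equation}

For an inflaton at a stationary point of its potential, absorb the value of the potential into $\Lambda$ and write $m^2=\Delta(3-\Delta)$. Then (\ref{dS}) holds with $n=2$ and
\[
e={}_2F_1\!\left(\tfrac\Delta2,\tfrac{3-\Delta}2;\tfrac12;\xi^2\right),\qquad o=\xi\,{}_2F_1\!\left(\tfrac{1+\Delta}2,\tfrac{4-\Delta}2;\tfrac32;\xi^2\right).
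\]
As a check, take the solvable potential $v=\cosh2y$ of \cite{GHM}, for which $m^2=2$. These formulas give $q^2e(z)o(z)=z$, so $J=1$, as the exact solution requires.

\section{$\phi^4$ Theory and Other Models with a Cutoff}

The second model of \cite{FZ} is the conformally flat sector of gravity. In radial time, with a lapse and a mode cutoff, its metric is
\begin{equation}
ds^2=\frac3\Lambda\,q\,\omega^2\left(\frac{dt^2}{q^2}+d\Omega_3^2\right),\qquad \omega=\sqrt{1-|y|^2}+\sum_iy^iY_i .
\end{equation}
The $Y_i$ are finitely many orthonormal harmonics with $l_i\ge1$. Denoting averages over $S^3$ by a bar, the action is (\ref{action}) with
\[
h=-\overline{d\omega^2},\qquad w=1+\overline{(\nabla\omega)^2},\qquad v=\overline{\omega^4}.
\]
The modes obey (\ref{mode}) with $m_i^2=-4$. Results 1 and 2 thus hold at every cutoff, but their constants depend on $n$. This dependence disappears if we consider the no-boundary wave function \cite{HH,HallHaw} instead of (\ref{Z}).

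Take any model with a de Sitter point $y=0$ whose modes obey (\ref{mode}). Assume that each mode has either $m_i^2\ge0$, or $m_i^2=-4$ and $l_i\ge1$. This includes gravitons, scalars that are not tachyonic, and the $\phi^4$ model. Let $u_i$ be the solution regular at the south pole $\xi=-1$.

We first show that $u_i$ has no zero in the complex disc $|\xi|<1$. The substitution $\xi=\tanh\tau$ maps this disc to the strip $|{\rm Im}\,\tau|<\pi/4$. The function $\chi=u/\cosh\tau$ satisfies
\begin{equation}\label{chi}
\frac{d^2\chi}{d\tau^2}=\left[(l+1)^2+(m^2-2)(1-\xi^2)\right]\chi .
\end{equation}
Its regular solution is $\chi=e^{(l+1)\tau}\,{}_2F_1(-\mu,1+\mu;l+2;X)$, where $\mu(\mu+1)=2-m^2$ and $X=(1+\xi)/2$. In the disc we have $|X|<1$ and $0<{\rm Re}\,(1-\xi^2)<2$. There are three cases.

Suppose that $m^2\ge2$, or that $m^2\ge0$ and $l\ge1$. The bracket in (\ref{chi}) then has positive real part. If $\chi$ had a zero, multiply (\ref{chi}) by $\bar\chi$ and integrate along the horizontal line from $-\infty$ to that zero. The real part of the left side is negative and that of the right side is positive, a contradiction.

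Suppose that $l=0$ and $0\le m^2<2$, so that $0<\mu\le1$. All coefficients of the hypergeometric series after the first are nonpositive. Its value at $X=1$ is $1/[\Gamma(2+\mu)\Gamma(1-\mu)]\ge0$. Hence $|{}_2F_1-1|<1$ for $|X|<1$.

Suppose finally that $m^2=-4$ and $l\ge1$. The series is $1-\frac{6X}{l+2}+\frac{12X^2}{(l+2)(l+3)}$, whose discriminant is nonpositive. Both roots have $|X|^2=(l+2)(l+3)/12\ge1$. This completes the proof.

Now fix $\xi_0\in(-1,0)$ and prepare a state $\psi=e^{-\Phi/g}\sum_jg^jA_j$ at time $\xi_0$. In this section $\Phi$ and $A_j$ refer to this state. We take them holomorphic near $(q,y)=(1-\xi_0^2,0)$, with $A_0\ne0$ and
\[
\Phi=\xi_0(1-q)-\tfrac13\xi_0^3+O(y^2).
\]
The no-boundary condition fixes the Hessian in $y$ at that point by requiring the linearized paths to be the regular modes $u_i$. The rest of the initial state is arbitrary. We evolve it by
\begin{equation}\label{counter}
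g\,\partial_\xi\psi=\Bigl(g^2L-U+\sum_{k\ge1}g^kQ_k(x,g\partial)\Bigr)\psi .
\end{equation}
The $Q_k$ are counterterms. Each is any polynomial in $g\partial$ with coefficients holomorphic near the set $y=0$, $|1-q|<1$. The saddle point expansion of $\Psi=\int d\xi\,\psi$ is a formal solution of the Wheeler--DeWitt equation with these counterterms.

The classical paths with $y=0$ are $q={\rm const}-\xi^2$. Along the de Sitter path, the Jacobian of the map from initial to final positions is $\prod_iu_i(\xi)/u_i(\xi_0)$, which never vanishes. Hence $\Phi$ is holomorphic near the curve
\[
(\xi,q,y)=(\xi,\,1-\xi^2,\,0),\qquad|\xi|<1 .
\]
The transport equations that follow from (\ref{counter}) are linear ordinary differential equations along the paths. Their coefficients are holomorphic, and their sources are built from earlier $A_j$. The disc is simply connected, so every $A_j$ is also holomorphic near the curve. The equation for $A_0$ is homogeneous, so $A_0\neq0$ there.

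At $y=0$, equation (\ref{HJ}) gives $\Phi=\xi(1-q)-\xi^3/3$. For a round boundary with $q=1-z^2$, put $\xi=z+s$. Then $\Phi=\frac23z^3-zs^2-\frac13s^3$, and the expansion about $s=0$ is
\[
\Psi\propto (g/z)^{1/2}\,e^{-2z^3/3g}\sum_{K\ge0}B_K(z)\,g^K .
\]
The Gaussian moments are $\langle s^{2p}\rangle=(2p-1)!!\,(-g/2z)^p$. Therefore
\begin{equation}
B_K=\sum_{j=0}^K\ \sum_{i=0}^{2(K-j)}\frac{\partial_\xi^iA_j}{i!}\,\frac{(2p-1)!!}{3^kk!\,(-2z)^p},
\end{equation}
where $k=2(K-j)-i$, $p=3(K-j)-i$, and the derivatives are evaluated on the curve at $\xi=z$.

In particular $B_0=A_0$, and $z^{3K}B_K/B_0$ is holomorphic for $|z|<1$. Only the term $i=j=0$ contributes to its value at $z=0$. That value is the Airy coefficient
\[
\frac{(-1)^K(6K-1)!!}{72^K(2K)!}=\left(-\frac34\right)^K\frac{\Gamma(K+\frac16)\Gamma(K+\frac56)}{2\pi K!}.
\]
The mean value theorem now gives the following.

\medskip\noindent{\bf Result 3.} {\it Under the above assumption on the masses, for every $K\ge0$ and $z=re^{i\theta}$ with $0<r<1$,
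\begin{equation}\label{sumrule}
\int_0^{2\pi}\frac{d\theta}{2\pi}\;z^{3K}\,\frac{B_K(z)}{B_0(z)}\,g^K=\frac{\Gamma(K+\frac16)\Gamma(K+\frac56)}{2\pi K!}\left(-\frac{G\Lambda}{3\pi}\right)^K .
\end{equation}
Consequently
\[
\max_{|z|=r}\left|\frac{B_K}{B_0}\right|g^K\ \ge\ (1+O(1/K))\,\frac{(K-1)!}{2\pi}\left(\frac{G\Lambda}{3\pi r^3}\right)^K .
\]
The right sides, including the $O(1/K)$ term, are independent of the number of modes, the interactions, the ordering and the counterterms.}
\medskip

Suppose that a renormalization makes $B_K/B_0$ converge uniformly on the circle as the cutoff is removed. The limit then obeys (\ref{sumrule}), because the identity holds separately for each $K$. The cutoff can thus be removed before $K$ is taken large, and no exchange of limits has to be assumed.

\section{Conclusion and Speculations}

We have shown that factorial growth is a general property of minisuperspace gravity. It occurs at almost every boundary configuration in every model with a regular point. Near the turning surface the growth is known exactly, and its coefficients are the loop corrections to the bounce. The rate found in \cite{FZ} from the action of the four-sphere survives as a sharp lower bound on circles of complex boundary data. For the wave function this bound is uniform in the cutoff.

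These results have limits. They concern the formal series and do not select a contour for the path integral. We have not determined the size of the neighborhood in Result 2. We do not claim that (\ref{dS}) extends to $q=0$, where $Z_K$ in general has a pole. Borel summability on the Lorentzian side remains open. Finally, the inhomogeneous truncations impose only the spatially averaged constraint, and we have not shown that their renormalized limits exist.

We end with two speculations. Far from the turning surface, other complex solutions may have smaller action than the bounce and take over the large order behavior. The Mixmaster universe would be a natural place to look for such a transition. Also, the sum rule (\ref{sumrule}) uses only the turning of the scale factor and the absence of zeros in the mode functions. Neither is special to a truncation, so we expect it to hold for gravity as an effective field theory with all its constraints.

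\end{document}
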